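\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathcal{C}}
\newcommand\Rap{\mathcal{R}}
\newcommand\D{\mathcal{D}_{ES}}
\DeclareMathOperator{\sch}{sc}

\begin{document}

\title{The optimal growth condition for the open dense conjecture on eventually slow oscillations, and the manifold of rapid oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal growth condition on a decreasing feedback $f$ under which the initial points of eventually slowly oscillating solutions of $x'(t)=-\mu x(t)+f(x(t-1))$ form an open dense set. A one-sided bound $f(s)=O(|s|\log^3|s|)$ suffices, and the exponent $3$ cannot be raised. If $f$ is bounded on one side, the remaining initial points form an entire $C^1$ graph of codimension two.
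\end{abstract}

\section{Introduction}

This paper concerns the differential equation with delayed negative feedback
\begin{equation}\label{eq}
x'(t)=-\mu x(t)+f(x(t-1)),
\end{equation}
where, throughout, $\mu\ge0$, $f\in C^1(\R)$, $f'<0$ and $f(0)=0$. Let $\D\subset X=C[-1,0]$ be the set of initial points of eventually slowly oscillating solutions (Definition \ref{SO}). Kaplan and Yorke \cite{KY} conjectured, for $\mu=0$, that $\D$ is open and dense, and Walther \cite{W} proved density under additional conditions on $f$. For $f$ bounded from above or from below, the conjecture is the subject of a preprint of Mallet-Paret and Walther \cite{MW}, and Feng \cite{F} proved it by means of cones of rank two. Feng's proof also shows that two distinct points outside $\D$ never differ by a function with at most one sign change. We have not seen \cite{MW}. As we recall from accounts of it, it likewise places $X\setminus\D$ in a graph over a subset of a subspace of codimension two.

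We determine how far the boundedness hypothesis can be relaxed. Let $K:[0,\infty)\to[2,\infty)$ be nondecreasing, and consider the condition
\begin{equation}\label{growth}
|f(s)|\le |s|K(|s|)\quad\text{for all large positive $s$, or for all large negative $s$.}
\end{equation}
We show that $\D$ is open and dense for every $f$ satisfying \eqref{growth} \emph{if and only if}
\begin{equation}\label{div}
\int_1^\infty\frac{ds}{s\,K(s)^{1/3}\log K(s)}=\infty .
\end{equation}
Solutions may now grow faster than any exponential, so limit sets are not available, and we argue by averaging instead. In a suitable two-parameter family of solutions, two nearby zeros determine the parameter, so on average the zeros have bounded parameter derivatives. Wherever they do, some solutions of the variational equation lose sign changes, and the total loss is finite.

Under the hypothesis of \cite{F} we also sharpen the conclusion. We show that $X\setminus\D$ is the graph of a $C^1$ map defined on the \emph{whole} of a closed subspace of codimension two. The same holds, with codimension $2k$, for the solutions that keep at least $2k$ sign changes in every unit interval. The Main Theorem in Section 5.2 collects these results.

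Section 2 fixes notation and recalls the known facts that we use. Section 3 contains the averaging estimates. Section 4 treats the cones of functions with a bounded number of sign changes. Section 5 constructs the counterexamples and proves the Main Theorem.

\section{Preliminary}

\subsection{Sign changes and linear equations}

The space $X$ carries the maximum norm, and $u_t(\theta)=u(t+\theta)$ for $\theta\in[-1,0]$. Let $\sch(\psi)$ be the number of sign changes of $\psi\in X$. For $\psi\ne0$, let $V(\psi)$ be the least odd integer not smaller than $\sch(\psi)$, or $\infty$ if there is none. Put $V(0)=\infty$. For $k\ge1$, the set
$$\C_k=\{\psi\in X:\sch(\psi)\le 2k-1\}=\{V\le 2k-1\}\cup\{0\}$$
is closed and invariant under multiplication by real numbers.

Let $P_k\subset\C_k$ be the space of polynomials of degree at most $2k-1$. Let $\Pi_k:X\to P_k$ be the $L^2$-orthogonal projection, and put $Q_k=\ker\Pi_k$. For each $\psi\in\C_k$ there is a nonzero $\pi\in P_k$ with $\pi\psi\ge0$. Hence
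\begin{equation}\label{compl}
Q_k\cap\C_k=\{0\}.
\end{equation}

Consider continuous functions $u$ on $[t_0-1,\infty)$ that satisfy
\begin{equation}\label{lin}
u'(t)=-\mu u(t)-b(t)u(t-1)\quad(t\ge t_0),\qquad b\text{ continuous},\quad b>0 .
\end{equation}
If one segment $u_t$ vanishes, then $u\equiv0$. Let $\mathcal H$ be the set of $\psi\in C^1[-1,0]$ with only simple zeros such that $\psi'(0)\psi(-1)<0$ if $\psi(0)=0$, and $\psi'(-1)\psi(0)>0$ if $\psi(-1)=0$.

\begin{lemma}\label{V}
Let $u$ be a nonzero solution of \eqref{lin}.
\begin{itemize}
\item[(i)] $V(u_t)$ is nonincreasing in $t\ge t_0$.
\item[(ii)] If $t\ge t_0+4$ and $V(u_{t-4})=V(u_t)<\infty$, then $u_t\in\mathcal H$.
\item[(iii)] Each point of $\mathcal H$ has a $C^1$-neighborhood on which $V$ is finite and constant.
\end{itemize}
\end{lemma}

\begin{proof}
See \cite[Section 2]{MS1}, and \cite{M,Kr} for the scalar case.
\end{proof}

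We call $u$ \emph{$k$-slow} if $u_t\in\C_k\setminus\{0\}$ for some, and hence for all larger, $t$. Otherwise $u$ is \emph{$k$-rapid}. Thus the zero solution is $k$-rapid, and it is the only $k$-rapid solution with a segment in $\C_k$.

\begin{lemma}\label{basic}
Let $u$ solve \eqref{lin}.
\begin{itemize}
\item[(i)] Suppose $V(u_t)=N<\infty$ for $t\ge T$. If $z\ge T+3$ is a zero of $u$, then $u'(z)u(z+1)>0$, and $(z,z+1]$ contains exactly $N-1$ zeros.
\item[(ii)] Let $u^n$ solve \eqref{lin} with coefficients $b_n$, where $b_n\to b$ and $u^n\to u$ locally uniformly. If $u$ is $k$-slow, there is $T$ such that $u^n_T\in\C_k\setminus\{0\}$ for all large $n$. In particular, limits of $k$-rapid solutions are $k$-rapid.
\item[(iii)] If $u\not\equiv0$ is $k$-rapid, there are arbitrarily large $t$ such that $u_{t+\sigma}-u_t\notin\C_k$ for all small $\sigma\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
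(i) We have $u_{z+1}\in\mathcal H$. This gives the inequality, and shows that the number of zeros in $(z,z+1)$ is even and equals $\sch(u_{z+1})$.

(ii) For large $T$ we have $u_T\in\mathcal H\cap\C_k$, and $u^n_T\to u_T$ in $C^1$. Apply Lemma \ref{V}(iii).

(iii) There are arbitrarily large $t$ with $\sch(u'_t)\ge2k$. If $V(u_t)\equiv\infty$, this follows from the mean value theorem. Otherwise (i) provides $2k+1$ consecutive simple zeros in a unit interval, and $u'$ alternates in sign at them. Now use that $(u_{t+\sigma}-u_t)/\sigma\to u'_t$ and that $\C_k$ is closed.
\end{proof}

\subsection{The nonlinear equation and its semiflow $F_t$}

Integrating
\begin{equation}\label{steps}
(e^{\mu t}x(t))'=e^{\mu t}f(x(t-1))
\end{equation}
over successive unit intervals gives, for each $\phi\in X$, a solution $x^\phi$ of \eqref{eq} on $[-1,\infty)$, whatever the growth of $f$. It also shows that $F_t(\phi)=x^\phi_t$ is a continuous semiflow, that each $F_t$ is $C^1$, that $D_\phi F_1$ is compact, and that $x^\phi(t)$ is $C^1$ in $(t,\phi)$ for $t>0$.

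The difference of two solutions $x,y$ solves \eqref{lin} with
$$b(t)=-\int_0^1f'\big(sx(t-1)+(1-s)y(t-1)\big)\,ds.$$
Taking $y=0$ shows that $x$ itself solves such an equation. The \emph{variational equation} along $x$ is \eqref{lin} with $b(t)=-f'(x(t-1))$, and $x'$ solves it for $t\ge1$.

\begin{definition}\label{SO}
A solution of \eqref{eq} is \emph{eventually slowly oscillating} if, on some half-line $[T,\infty)$, any two of its zeros are more than $1$ apart. Otherwise it is \emph{rapidly oscillating}. We put $\Rap_k=\{\phi\in X: x^\phi\text{ is $k$-rapid}\}$.
\end{definition}

By Lemma \ref{basic}(i), $\D=X\setminus\Rap_1$. By Lemma \ref{basic}(ii), each $\Rap_k$ is closed. In particular, $\D$ is always open. The substitution $x\mapsto-x$, $f(s)\mapsto-f(-s)$ preserves the standing assumptions and exchanges the two sides in \eqref{growth}.

The only equilibrium is $0$. So the Poincar\'e--Bendixson theorem of Mallet-Paret and Sell \cite[Theorem 2.1]{MS2} gives the following.

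\begin{lemma}\label{PB}
If the $\omega$-limit set of a bounded solution of \eqref{eq} does not contain $0$, then it is a nonconstant periodic orbit.
\end{lemma}

\section{Fundamental properties of rapidly oscillating solutions}

Fix $\phi\in X$. For $a\in\R^2$, let $x^a$ be the solution with initial point $\phi(\theta)+a_1+a_2\theta$. Suppressing $a$, we write
$$\gamma(t)=\nabla_ax^a(t),\qquad v^\xi(t)=\langle\xi,\gamma(t)\rangle\quad(\xi\in\R^2),\qquad h(t)=\frac{\gamma(t)}{(x^a)'(t)}.$$
Thus $v^\xi$ solves the variational equation, and $-h(z)$ is the $a$-gradient of a simple zero $z$.

The functions $v^\xi$ with $\xi\ne0$ and $x^a-x^{\tilde a}$ with $a\ne\tilde a$ have nonzero affine initial points. By Lemma \ref{basic}(i), their zeros in $[3,\infty)$ are more than $1$ apart. Hence, for $3\le s<t\le s+1$,
\begin{equation}\label{inj}
\det(\gamma(s),\gamma(t))\ne0,\qquad\text{and}\qquad a\mapsto(x^a(s),x^a(t))\ \text{is injective}.
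\end{equation}
The first lemma is an estimate of Kac--Rice type.

\begin{lemma}\label{KR}
For almost every $a$, all zeros of $x^a$ in $(4,\infty)$ are simple. For such $a$ and for integers $n\ge5$, put
$$J_n(a)=\sum|\det(h(z),h(z'))|,$$
where the sum runs over the pairs of zeros of $x^a$ with $n\le z<z'\le n+3$ and $z'-z<1$. Then $\int_{\R^2}J_n(a)\,da\le3$.
\end{lemma}

\begin{proof}
At a multiple zero $t>4$ we have $x^a(t-1)=x^a(t)=0$. By \eqref{inj}, the pairs $(t,a)$ with this property form a one-dimensional $C^1$ manifold. Its projection to the $a$-plane is a null set.

Let $U$ be the set of $(s,t)$ with $4<s<t<s+1$ such that $x^a(s)=x^a(t)=0$ for some $a$. By \eqref{inj} and the implicit function theorem, $U$ is open, $a=\alpha(s,t)$ is unique, and $\alpha$ is $C^1$. Differentiating the two equations gives
$$|\det(\gamma(s),\gamma(t))|\,|\det D\alpha(s,t)|=|(x^a)'(s)\,(x^a)'(t)|.$$
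So $J_n(a)$ is the sum of $|\det D\alpha|^{-1}$ over $\alpha^{-1}(a)\cap[n,n+3]^2$. By the area formula, $\int J_n\,da$ is at most the area of $U\cap[n,n+3]^2$, which is at most $3$.
\end{proof}

For the rest of this section, let $x=x^a$ be rapidly oscillating, with only simple zeros in $(4,\infty)$. Then $V(x_t)$ eventually equals an odd integer $N\ge3$. Let $z_0<z_1<\cdots$ be the zeros of $x$ beyond a sufficiently large time, with $z_0\ge7$. Lemma \ref{basic}(i) gives
\begin{equation}\label{zeros}
z_{j+2}\le z_{j+N-1}<z_j+1<z_{j+N},\qquad x'(z_j)\,x(z_j+1)>0 .
\end{equation}
Let $m_j$ be a maximum point of $|x|$ on $[z_j,z_{j+1}]$, and put
$$A_j=|x(m_j)|,\qquad G_j=|f(x(m_j))|,\qquad r_j=\frac{G_{j-1}}{G_{j-1}+G_j},\qquad h_j=h(z_j).$$
We call the index $j$ \emph{upward} if $x'(z_j)>0$.

\begin{lemma}\label{hump}
Let $j\ge1$ be upward.
\begin{itemize}
\item[(i)] $x'(m_{j-1}+1)\ge e^{-\mu}G_{j-1}$, and $x'\ge-G_{j-1}-G_j$ on $[z_{j-1}+1,z_{j+1}+1]$.
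\item[(ii)] $A_{j+N-1}\le\min\{G_{j-1},e^\mu G_j\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The interval $[z_{j-1}+1,z_{j+1}+1]$ has length less than $1$, and $x$ is negative at its left end. On this interval $-G_j\le f(x(t-1))\le G_{j-1}$. Hence $x\le G_{j-1}\int_0^1e^{-\mu s}ds$ there, so that $x\le G_{j-1}$ and $\mu x\le(1-e^{-\mu})G_{j-1}$. Inserting the last bound into \eqref{eq} gives (i).

By \eqref{zeros}, the interval contains $[z_{j+N-1},z_{j+N}]$, where $x\ge0$ because $N-1$ is even. This gives the first bound in (ii). The second follows by integrating \eqref{steps} backward from $z_{j+N}$.
\end{proof}

The segments $v^\xi_4$ with $|\xi|=1$ form a $C^1$-compact subset of $\mathcal H\cap\C_1$. By Lemmas \ref{V} and \ref{basic}(i), there is $c=c(a)>0$ such that
\begin{equation}\label{margin}
\begin{gathered}
\text{for $|\xi|=1$ and $|\sigma|\le c$, the zeros of $v^\xi+\sigma x'$ in $[7,\infty)$}\\
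\text{are more than $1$ apart.}
\end{gathered}
\end{equation}

\begin{lemma}\label{triangle}
If $z_j\in[n,n+2]$, then $|h_j|,|h_{j+1}|\le J_n(a)/(2c)$.
\end{lemma}

\begin{proof}
Let $|\xi|=1$. If $\langle\xi,h_i\rangle>-c$ for $i=j,j+1,j+2$, then $v^\xi+cx'$ has the sign of $x'$ at $z_j,z_{j+1},z_{j+2}$. This contradicts \eqref{margin}. Hence the triangle with vertices $h_j,h_{j+1},h_{j+2}$ contains the disc of radius $c$ about $0$. Its area is therefore at least $c|h_i|$ for each vertex $h_i$. On the other hand, its area is at most $J_n(a)/2$.
\end{proof}

The next lemma is the central estimate. It needs no growth hypothesis.

\begin{lemma}\label{drop}
For every $M>0$, the sum of $r_j$ over all $j\ge1$ with $|h_j|,|h_{j+1}|\le M$ is finite.
\end{lemma}

\begin{proof}
For $t\ge4$, put
$$\Phi(t)=\int_{|\xi|=1}\int_0^{M+c}V(v^\xi_t+\sigma x'_t)\,d\sigma\,d\xi .$$
This function is nonnegative and nonincreasing. To see that it is finite, consider the $C^1$ curve $(\gamma,x')/|(\gamma,x')|$ on the sphere $S^2$, parametrized by $[3,4]$. By Crofton's formula, the number of zeros of $v^\xi+\sigma x'$ in $[3,4]$, integrated over $(\xi,\sigma)\in S^2$, is four times the length of this curve. The radial projection of the cylinder $S^1\times[0,M+c]$ to $S^2$ is injective, with Jacobian bounded away from zero. Since $V$ exceeds the number of zeros by at most one, $\Phi(4)<\infty$.

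It now suffices to prove that $|h_j|,|h_{j+1}|\le M$ implies
\begin{equation}\label{loss}
\Phi(m_{j-1}+1)-\Phi(m_j+1)\ge 4c^2e^{-2\mu}M^{-1}r_j .
\end{equation}
Replacing $(x,\xi)$ by $(-x,-\xi)$ if necessary, we may assume that $j$ is upward. By Lemma \ref{hump}(i), $x'(z_{j+1})<0<x'(m_{j-1}+1)$. So $x'$ has a zero $m'$ with
$$m_{j-1}<z_j<m_j<z_{j+1}<m'<m_{j-1}+1 .$$
Put $I=[m_{j-1},m_j]$, and recall that $x'$ also vanishes at both ends of $I$.

\emph{Step 1: an arc of directions.} By \eqref{inj}, the set
$$\Xi=\{\xi\in S^1:v^\xi(m_j)<0<v^\xi(m')\}$$
is a nonempty arc. Its endpoints $\xi_0,\xi_1$ satisfy $v^{\xi_0}(m_j)=0<v^{\xi_0}(m')$ and $v^{\xi_1}(m_j)<0=v^{\xi_1}(m')$. Adding $\pm cx'$ does not change the values at $m_j$ and $m'$. Hence \eqref{margin} gives $v^{\xi_0}>c|x'|$ and $v^{\xi_1}<-c|x'|$ on $(m_j,m')$. Evaluating at $z_{j+1}$, we get $|\langle\xi_0-\xi_1,h_{j+1}\rangle|\ge2c$. So $\Xi$ has length at least $2c/M$.

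Let $\xi\in\Xi$. Both $v^\xi$ and $v^\xi-cx'$ have a zero in $(m_j,m')$. By \eqref{margin}, they have no other zero in $[m_{j-1},m_{j-1}+1]$. Thus
\begin{equation}\label{arc}
v^\xi<0\ \text{ on }I,\qquad v^\xi(m_{j-1}+1)>cx'(m_{j-1}+1)\ge ce^{-\mu}G_{j-1}.
\end{equation}

\emph{Step 2: an interval of values of $\sigma$.} Let $\sigma^*$ be the largest $\sigma\ge0$ such that $v^\xi+\sigma x'\le0$ on $I$. Evaluating at $z_j$ shows that $\sigma^*\le|h_j|\le M$. Put $u^*=v^\xi+\sigma^*x'$. Since $u^*\le0$ on $I$, the function $e^{\mu t}u^*$ is nondecreasing on $I+1$. By \eqref{arc}, $u^*\ge ce^{-2\mu}G_{j-1}$ on $I+1$.

Now let $u=u^*+\varepsilon x'$ with $0<\varepsilon<ce^{-2\mu}r_j$. By Lemma \ref{hump}(i), $u>0$ on $I+1$. Moreover, $u$ is negative at both ends of $I$ and positive somewhere in $I$. In passing from $[m_{j-1},m_{j-1}+1]$ to $[m_j,m_j+1]$, the function $u$ therefore loses at least two sign changes and gains none. So $V$ drops by at least $2$ on a set of pairs $(\xi,\sigma)$ of measure at least $(2c/M)\,ce^{-2\mu}r_j$. This is \eqref{loss}.
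\end{proof}

\begin{lemma}\label{weights}
Assume \eqref{growth} and \eqref{div}. There are numbers $w_n\in(0,1)$, independent of $a$, with $\sum w_n=\infty$ and the following property. For every $x^a$ as above and every $M>0$,
$$\sum_{n:\ J_n(a)\le M}w_n<\infty .$$
\end{lemma}

\begin{proof}
We may assume that \eqref{growth} holds for positive $s$. Multiplying $K$ by a constant larger than $1$ does not affect \eqref{div}, so we may assume $|f(s)|\le sK(s)$ for all $s\ge0$. Define
$$s_0=1,\qquad s_{n+1}=e^\mu s_nK(s_n),\qquad w_n=K(s_{2n})^{-1/3}.$$
The part of the integral \eqref{div} over $[s_n,s_{n+1}]$ is at most $(1+\mu/\log2)K(s_n)^{-1/3}$. Hence $\sum K(s_n)^{-1/3}=\infty$, and by monotonicity $\sum w_n=\infty$.

If $j\ge1$ is upward and $A_j\le s_i$, then $A_{j+N-1}\le s_{i+1}$ by Lemma \ref{hump}(ii). By \eqref{zeros}, $z_j\le n+2$ implies $j\le Nn+O(1)$. Since $N/(N-1)\le3/2$, it follows that, for large $n$, $A_j\le s_{2n}$ for all upward $j$ with $z_j\le n+2$.

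For large $n$, choose an upward $i$ with $z_i\in[n,n+1]$. Then $z_{i+N-1}<n+2$, and Lemma \ref{hump}(ii) gives
$$G_{i+N-1}\le K(s_{2n})A_{i+N-1}\le w_n^{-3}G_{i-1}.$$
Thus the $N\ge3$ ratios $G_{j-1}/G_j$, $i\le j\le i+N-1$, have product at least $w_n^3$. One of them is at least $w_n$. So there is $j(n)$ with $z_{j(n)}\in[n,n+2]$ and $r_{j(n)}\ge w_n/2$. Each index equals $j(n)$ for at most three values of $n$. Lemmas \ref{triangle} and \ref{drop} now give the claim.
\end{proof}

\section{Properties related to the cones $\C_k$}

Fix $k\ge1$. In this section, ``slow'' and ``rapid'' mean $k$-slow and $k$-rapid. The first lemma is a known fact on small solutions \cite{Cao,M}. We include a proof of the form that we need.

\begin{lemma}\label{small}
If $0<b_0\le b\le b_1$ and $u$ is a slow solution of \eqref{lin}, then there is $C$ such that $\norm{u_t}\le C\norm{u_{t+1}}$ for all large $t$.
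\end{lemma}

\begin{proof}
Passing to $e^{\mu t}u$, we may assume $\mu=0$. Fix a large $s$. Put $n=2k+1$, $d=1/(2n)$, and $g_i(\theta)=u(s+1-i+\theta)$ for $|\theta|\le\frac12$ and $0\le i\le n$. Then $-g_i'$ is $g_{i+1}$ times a function with values in $[b_0,b_1]$. Let $\varepsilon=\max|g_0|$.

Every subinterval of length $3^{i-n}d$ contains a point where $|g_i|\le C_1\varepsilon$, with $C_1=C_1(k,b_0)$. This follows by induction on $i$, by applying the mean value theorem between such points in the two outer thirds of the subinterval.

Suppose $|u(s)|>C_2\varepsilon$, where $C_2=C_2(k,b_0,b_1)$ is large. We claim that, for $1\le i\le n$, there are $i$ points in $[-(i-1)d,(i-1)d]$ at which $g_i$ has alternating signs and modulus at least $(2b_1)^{1-i}|u(s)|$. For $i=1$, take $\theta=0$. For the induction step, add a point with $|g_i|\le C_1\varepsilon$ in each of the two adjacent intervals of length $d$, and apply the mean value theorem on the $i+1$ gaps. For $i=n$ we obtain $2k$ sign changes in a unit interval, which is impossible.

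Hence $|u(s)|\le C_2\max_{[s+1/2,s+3/2]}|u|$ for large $s$. This gives $\norm{u_t}\le C_2(1+b_1)\norm{u_{t+1/2}}$, which we apply twice.
\end{proof}

We use this lemma as follows. Let $u^1,u^2$ solve equations \eqref{lin} with bounded coefficients, and let $u^1-u^2$ satisfy the hypotheses of Lemma \ref{small}. Then $\lambda(t)=\norm{u^1_t}+\norm{u^2_t}$ decays at most exponentially. So $\lambda(t_n-1)/\lambda(t_n)$ is bounded along some sequence $t_n\to\infty$. By the Arzel\`a--Ascoli theorem, along a subsequence,
\begin{equation}\label{rescale}
u^i(t_n+\cdot)/\lambda(t_n)\to\bar u^i\quad\text{locally uniformly on }[-1,\infty),\qquad(\bar u^1,\bar u^2)\ne(0,0).
\end{equation}
The next statement is in the spirit of the Floquet theory of \cite{MS1}.

\begin{lemma}\label{space}
If $b$ is uniformly continuous and $0<b_0\le b\le b_1$, then the rapid solutions of \eqref{lin} form a linear space.
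\end{lemma}

\begin{proof}
Scalar multiples of rapid solutions are rapid. Suppose that $u^1,u^2$ are rapid and that $w=u^1-u^2$ is slow. Take limits \eqref{rescale}, with $b(t_n+\cdot)$ also convergent, and put $\bar w=\bar u^1-\bar u^2$. Under this passage to the limit, rapid linear combinations of $u^1,u^2$ stay rapid, and slow ones give solutions with all segments in $\C_k$.

By Lemma \ref{basic}(ii), there is a least $s\in(0,1]$ for which $(1-s)w+su^1$ is rapid. Then $(1-s)\bar w+s\bar u^1$ is rapid. Its segments lie in $\C_k$, since this is true for all smaller $s$ and $\C_k$ is closed. So it vanishes. Thus the rapid solution $\bar u^1$ is a multiple of $\bar w$, whose segments lie in $\C_k$, and therefore $\bar u^1=0$. In the same way $\bar u^2=0$, contrary to \eqref{rescale}.
\end{proof}

\emph{For the rest of this section, $f$ is bounded on one side.} By symmetry, let $S=\sup f<\infty$. If $t\ge1$ and a solution $x$ has zeros in both $[t-1,t]$ and $[t,t+1]$, then integrating \eqref{steps} from these zeros gives
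\begin{equation}\label{bound}
-e^\mu S\le x(t)\le S .
\end{equation}
In particular, rapid solutions are bounded.

For $k=1$, the next lemma is contained in the proof of the main theorem of \cite{F}. Our sliding of the time shift follows the argument for limit sets in \cite{F,FWW}.

\begin{lemma}\label{diff}
The difference of two rapid solutions of \eqref{eq} is rapid.
\end{lemma}

\begin{proof}
Suppose that $x,y$ are rapid and that $x-y$ is slow. If $x$ and $y$ both tend to $0$, let $\bar x,\bar y$ be limits as in \eqref{rescale}. They solve \eqref{lin} with $b=-f'(0)$. Otherwise, choose $t_n\to\infty$ such that $x(t_n+\cdot)$ and $y(t_n+\cdot)$ converge to solutions $\bar x,\bar y$ of \eqref{eq} that are not both zero. In either case $\bar x$ and $\bar y$ are rapid.

\emph{Step 1: all time shifts.} Let $\Sigma$ be the set of $\sigma\in\R$ for which $x(\cdot+\sigma)-y$ is slow. It contains $0$, and it is open by Lemma \ref{basic}(ii). For $\sigma\in\overline\Sigma$, we have $\bar x_{t+\sigma}-\bar y_t\in\C_k$ whenever $t,t+\sigma\ge0$.

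Suppose this difference vanishes. Then $\bar y\not\equiv0$, and $\bar y_{t+\sigma'-\sigma}-\bar y_t\in\C_k$ for all large $t$ and all $\sigma'\in\Sigma$ with $|\sigma'-\sigma|<1$. This contradicts Lemma \ref{basic}(iii). So $\bar x(\cdot+\sigma)-\bar y$ is slow, and Lemma \ref{basic}(ii) gives $\sigma\in\Sigma$. Hence $\Sigma=\R$, and
\begin{equation}\label{all}
\bar x_s-\bar y_t\in\C_k\setminus\{0\}\qquad\text{for all }s,t\ge0 .
\end{equation}
In the first case, this already contradicts Lemma \ref{space}.

\emph{Step 2: reduction to periodic solutions.} In the second case, \eqref{all} shows that neither $\bar x$ nor $\bar y$ is zero. It also shows that neither has $0$ in its $\omega$-limit set, since the other would then have segments in $\C_k$. By Lemma \ref{PB}, these limit sets are the orbits of nonconstant periodic solutions $\hat x,\hat y$, which are rapid. All differences $\hat x_s-\hat y_t$ lie in $\C_k$, and they are nonzero by Lemma \ref{basic}(iii).

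For $w=\hat x(\cdot+\sigma)-\hat y$ there are $\tau_n\to\infty$ with $w(\tau_n+\cdot)\to w$ uniformly. Since $V$ is lower semicontinuous on $X\setminus\{0\}$ and $V(w_t)$ is nonincreasing, $V(w_t)$ is constant. Hence $w$ has only simple zeros, for every $\sigma$. In other words, the closed plane curves $(\hat x,\hat x')$ and $(\hat y,\hat y')$ are disjoint.

\emph{Step 3: counting zeros.} We may assume $\max\hat x>\max\hat y$. The winding number of $(\hat y,\hat y')$ is zero about $(\max\hat x,0)$, and therefore about every point of the curve $(\hat x,\hat x')$.

Let $\zeta$ be in the range of $\hat y$, with $(\zeta,0)$ not on the curve $(\hat y,\hat y')$. This curve crosses the upward vertical ray from $(\zeta,0)$ at least once, and always from left to right. So its winding number about $(\zeta,0)$ is nonzero. It follows that no critical value of $\hat x$ lies in the range of $\hat y$, which is an interval containing $0$.

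Consequently the zeros of $\hat x$ are simple, and $\hat x-\hat y$ has the sign of $\hat x$ at every extremum of $\hat x$. By Lemma \ref{basic}(i), $\hat x$ has at least $2kT-O(1)$ zeros in $[0,T]$, and hence so does $\hat x-\hat y$. By the same lemma, the slow solution $\hat x-\hat y$ has at most $(2k-1)T+O(1)$ zeros there. This is a contradiction.
\end{proof}

\begin{lemma}\label{proper}
For every $B>0$ there is $T>0$ such that $F_T(q+\pi)\in\C_k\setminus\{0\}$ whenever $q\in X$, $\norm q\le B$, $\pi\in P_k$ and $\norm\pi\ge T$.
\end{lemma}

\begin{proof}
Otherwise there are $\phi_n=q_n+\pi_n$, with $\norm{q_n}\le B$ and $\norm{\pi_n}\to\infty$, whose solutions $x^n$ satisfy $V(x^n_t)\ge2k+1$ for $0\le t\le n$. Moving a constant into $\pi_n$ and doubling $B$, we may assume $q_n(0)=0$. We may also assume that $\pi_n/\norm{\pi_n}$ converges. Then $|\phi_n|\to\infty$ uniformly on some subinterval of $[-1,0]$, and the measure of $Z_n=\{\theta:|\pi_n(\theta)|\le B\}$ tends to $0$. By \eqref{bound}, a subsequence of $x^n$ converges locally uniformly on $[2,\infty)$ to a solution $\bar x$. It is rapid by Lemma \ref{basic}(ii).

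Suppose $\bar x\equiv0$. Then $\min_I|x^n|\to0$ for every nondegenerate closed interval $I\subset[2,3]$. Applying the mean value theorem to \eqref{steps}, between points in the outer thirds of $I$, gives the same property for $I-1$. After three such steps it holds for all subintervals of $[-1,0]$, a contradiction.

Hence $\sch(\bar x_3)\ge2k$, and the following holds for $m=2$: there is $\varepsilon>0$ such that, for large $n$, $x^n$ has alternating signs and modulus at least $\varepsilon$ at some points $t_0<\dots<t_{2k}$ of $[m,m+1]$.

We pass from $m$ to $m-1$. Suppose $x^n(t_0)>0$, the other case being analogous, and put $y=e^{\mu t}x^n$. The increment of $y$ over $[t_{i-1},t_i]$ has sign $(-1)^i$ and modulus at least $2\varepsilon$. By \eqref{steps}, there are $s_i\in(t_{i-1}-1,t_i-1)$ with $(-1)^{i+1}x^n(s_i)\ge\varepsilon'$ for $1\le i\le2k$, where $\varepsilon'>0$ is independent of $n$. If $y(m)\ge\varepsilon/2$, we add the point $m$ on the right. Otherwise $y$ increases by at least $\varepsilon/2$ over $[m,t_0]$, which gives a further point $s_0$ on the left. Either way we obtain $2k+1$ alternating points in $[m-1,m]$.

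In the last step, from $m=0$ to $m=-1$, the set $Z_n$ contributes only $o(1)$ to each increment, because $|\phi_n|\le2B$ on $Z_n$. So the $s_i$ can be chosen outside $Z_n$. There, and at $\theta=0$, the functions $\pi_n$ and $\phi_n$ have the same sign. Thus $\pi_n$ has $2k$ sign changes, which its degree forbids.
\end{proof}

For $\phi\in\Rap_k$, let $E_\phi\subset X$ be the set of initial points of rapid solutions of the variational equation along $x^\phi$. By Lemmas \ref{space} and \ref{basic}(ii), it is a closed linear subspace.

\begin{lemma}\label{tangent}
For $\phi\in\Rap_k$, we have $X=P_k\oplus E_\phi$. The projection $\Pi_\phi$ onto $P_k$ along $E_\phi$ satisfies
$$\Pi_\phi(\psi-\tilde\psi)=o(\norm{\psi-\tilde\psi})\qquad\text{as }\psi,\tilde\psi\to\phi\text{ in }\Rap_k .$$
\end{lemma}

\begin{proof}
Since $P_k\subset\C_k$, we have $P_k\cap E_\phi=\{0\}$. Let $\xi\in X\setminus P_k$. By counting dimensions, $\R\xi+P_k$ contains unit vectors $\xi_n$ with $\Pi_kD_\phi F_n\xi_n=0$. By \eqref{compl} and Lemma \ref{basic}(ii), any limit point of the $\xi_n$ lies in $E_\phi$, and hence not in $P_k$. So $\xi\in P_k+E_\phi$.

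Now let $\psi_n\ne\tilde\psi_n$ tend to $\phi$ in $\Rap_k$, and put $\xi_n=(\psi_n-\tilde\psi_n)/\norm{\psi_n-\tilde\psi_n}$. Passing to a subsequence, we may assume $\Pi_\phi\xi_n\to\pi$ and $D_\phi F_1\xi_n\to\zeta$. We must show that $\pi=0$.

The functions $(x^{\psi_n}-x^{\tilde\psi_n})/\norm{\psi_n-\tilde\psi_n}$ are rapid by Lemma \ref{diff}. They converge locally uniformly on $[0,\infty)$ to the solution of the variational equation whose segment at time $1$ is $\zeta$. Hence $\zeta\in E_{F_1(\phi)}$. This closed subspace also contains the vectors $D_\phi F_1(\xi_n-\Pi_\phi\xi_n)$, and so it contains their limit $\zeta-D_\phi F_1\pi$. Thus $D_\phi F_1\pi\in E_{F_1(\phi)}$, which means that $\pi\in E_\phi\cap P_k=\{0\}$.
\end{proof}

\section{The open dense conjecture and its optimal range}

\subsection{Open sets of rapidly oscillating solutions}

\begin{prop}\label{counter}
Let $\mu\ge0$, and suppose that the integral in \eqref{div} is finite. Then there is an odd $f\in C^\infty(\R)$, with $f'<0$ and $|f(s)|\le|s|K(|s|)$ for all large $|s|$, such that $\Rap_1$ has nonempty interior.
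\end{prop}

\begin{proof}
We take for $f$ a smoothed staircase, each step of which drives the solution past the third step after it.

\emph{Step 1: constants.} Fix $0<\tau\le1/25$ with $e^{-4\mu\tau}\ge0.9$. Put $\kappa(t)=\Lambda\int_0^te^{-\mu s}ds$, where $\Lambda\ge1/\tau$ is determined by $\kappa(\tau)=1$. Then
\begin{equation}\label{kappa}
\kappa'\ge2\ \text{ on }[0,4\tau],\qquad\kappa(\tau/4)\ge1/4,\qquad\kappa(4\tau)\ge3.6 .
\end{equation}

Since the integral is finite, $K$ is unbounded. Choose $\ell_0\ge1$ with $K(\ell_0)\ge\Lambda^2$. Writing $K_j=K(\ell_j)$, define
$$\ell_1=2\ell_0,\qquad\ell_2=4\ell_0,\qquad\ell_{j+3}=(K_j/\Lambda)^{1/3}\ell_{j+2}.$$
The ratios $\ell_{j+1}/\ell_j$ are at least $2$ and nondecreasing. Hence $\Lambda\ell_{j+3}\le\ell_jK_j$.

We claim that $\sum K_j^{-1/3}<\infty$. Note that $\ell_{j+3}/\ell_{j+2}\ge K_j^{1/6}$. So if $K_{j+3}\le K_j^2$, the part of the integral over $[\ell_{j+2},\ell_{j+3}]$ is at least $K_{j+3}^{-1/3}/12$. Otherwise $K_{j+3}\ge8K_j$, and then $K_{j+3}^{-1/3}\le K_j^{-1/3}-K_{j+3}^{-1/3}$. These differences are nonnegative and telescope, which proves the claim.

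After discarding finitely many $\ell_j$ and renumbering, the nonincreasing sequence $\eta_j=(2+\Lambda)\ell_{j+2}/\ell_{j+3}$ therefore has sum at most $\tau/24$.

\emph{Step 2: the feedback.} Let $f=-g$, where $g\in C^\infty(\R)$ is odd, $g'>0$, and
$$g(\ell_j)=\Lambda\ell_{j+2},\qquad g((1+\eta_j)\ell_j)=(1-\eta_j)\Lambda\ell_{j+3}\qquad(j\ge0).$$
Such a $g$ exists because the prescribed values increase strictly with the argument. For $s\in[\ell_j,\ell_{j+1}]$, we have $g(s)\le\Lambda\ell_{j+3}\le sK(s)$.

\emph{Step 3: the solutions.} Put $T_j=-1+\tau+j(1+\tau)/3$. Put $e_0=e_1=e_2=\tau/8$ and $e_{j+3}=e_j+3\eta_j$, so that $e_j\le\tau/4$ for all $j$. Consider the conditions
\begin{itemize}
\item[(a$_j$)] $|x|\le\ell_j$ on $[-1,T_j-e_j]$;
\item[(b$_j$)] $(-1)^jx>0$ on $[T_j-\tau/2,T_j+5\tau]$;
\item[(c$_j$)] $(-1)^jx\ge(1+\eta_j)\ell_j$ on $[T_j+e_j,T_j+5\tau]$.
\end{itemize}
For $j=0,1,2$ they involve only the initial point $\phi$, because $T_2+5\tau<0$. For these $j$, let $(-1)^j\phi$ equal $\ell_j/2$ on $[T_j-\tau/2,T_j-e_j]$ and $3\ell_j/2$ on $[T_j+e_j,T_j+5\tau]$. Extend $\phi$ linearly between these intervals and by constants at the two ends. All the inequalities are then strict, and $\norm\phi<2\ell_2$. So they hold on an open set of initial points. We show that, on this set, the conditions hold for all $j$.

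Assume them for $j$, $j+1$ and $j+2$. Put $y(t)=(-1)^{j+3}x(T_j+1+t)/\ell_{j+3}$, so that $t=\tau$ corresponds to the time $T_{j+3}$. We have $|x|\le2\ell_{j+2}$ up to the time $\max\{0,T_{j+2}-e_{j+2}\}$. From then until $T_j+1-e_j$, which is less than one unit later, the delayed term has modulus at most $\Lambda\ell_{j+2}$ by (a$_j$). Hence $|y(t)|\le\eta_j$ for $t\le-e_j$.

For $t\ge-e_j$ we have
$$y'=-\mu y+\Lambda\chi,\qquad\chi(t)=\frac{(-1)^jg(x(T_j+t))}{\Lambda\ell_{j+3}}.$$
Here $|\chi|\le1$ for $t\le6\tau$ by (a$_{j+1}$). Also $\chi\ge0$ on $[-e_j,e_j]$ by (b$_j$), and $\chi\ge1-\eta_j$ on $[e_j,5\tau]$ by (c$_j$). Therefore
\begin{align*}
|y(t)|&\le\eta_j+\kappa(t+e_j)&&\text{on }[-e_j,6\tau],\\
y(t)&\ge-\eta_j+(1-\eta_j)\kappa(t-e_j)&&\text{on }[e_j,5\tau].
\end{align*}
By \eqref{kappa}, it follows that
\begin{align*}
|y|&\le\eta_j+1-6\eta_j\le1&&\text{for }t\le\tau-e_{j+3},\\
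y&\ge-\eta_j+(1-\eta_j)/4>0&&\text{on }[\tau/2,5\tau],\\
y&\ge-\eta_j+(1-\eta_j)(1+6\eta_j)\ge1+\eta_{j+3}&&\text{on }[\tau+e_{j+3},5\tau].
\end{align*}
Finally $y(5\tau)\ge3$, so $y\ge3e^{-\mu\tau}-\kappa(\tau)\ge1.7$ on $[5\tau,6\tau]$. These estimates give the three conditions for $j+3$.

The values $x(T_j)$ thus alternate in sign. Since $T_{j+2}-T_j<1$, the solution is rapidly oscillating.
\end{proof}

Density also fails for ordinary superlinear feedback, such as $f(s)=-s-s^3$.

\begin{prop}\label{power}
Suppose that $s^p/C\le|f(\pm s)|\le Cs^p$ for $s\ge1$, where $p>1$ and $C\ge1$. Then $\Rap_1$ has nonempty interior.
\end{prop}

\begin{proof}
Put $\beta=p^{1/3}$, $T_j=-1+j/3$, and
$$U_j=(2C)^{-1/(p-1)}e^{R\beta^j},\qquad L_j=e^{R\beta^{j-1/2}+j+j_0},$$
$$\delta_j=2Ce^\mu L_{j+3}/L_j^p=2Ce^{\mu+3-(p-1)(j+j_0)}.$$
Choose $j_0\ge0$ with $\sum_{j\ge0}\delta_j<1/6$. Then choose $R$ so large that $2\le2U_j\le U_{j+1}$ for $j\ge-1$, and $2L_j<U_j$ for $j=0,1,2$. Note that $CU_j^p=U_{j+3}/2$, and that $U_{j-1}\le L_j$ for $j\ge0$. Put $e_0=e_1=e_2=1/6$ and $e_{j+3}=e_j+\delta_j<1/3$. Consider the conditions
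$$(\mathrm u_j)\quad(-1)^jx\le U_j\text{ on }[-1,T_{j+2}],\qquad(\mathrm l_j)\quad(-1)^jx\ge L_j\text{ on }[T_j+e_j,T_{j+1}].$$
As before, a piecewise linear function shows that (u$_{-1}$), (u$_0$), (u$_1$), (l$_0$), (l$_1$), (l$_2$) and $\norm\phi\le U_2/2$ hold on a nonempty open set of initial points. We continue by induction, with $y=(-1)^{j+3}x$.

By (u$_{j+1}$), or by the bound on $\norm\phi$ if $j=-1$, we have $y\le U_{j+3}/2$ up to the time $\max\{0,T_{j+3}\}$. By (u$_j$), $y'+\mu y\le U_{j+3}/2$ from then until $T_{j+5}$. This gives (u$_{j+3}$).

For $j\ge0$, (u$_{j+2}$) gives $y(T_{j+3}+e_j)\ge-L_{j+3}$. By (l$_j$), $y'+\mu y\ge L_j^p/C$ on $[T_{j+3}+e_j,T_{j+4}]$. Hence $y\ge-L_{j+3}+e^{-\mu}\delta_jL_j^p/C=L_{j+3}$ on $[T_{j+3}+e_{j+3},T_{j+4}]$, which is (l$_{j+3}$). So the values $x(T_j)$, $j\ge1$, alternate in sign, and $x$ is rapidly oscillating.
\end{proof}

\subsection{Proof of the main theorem}

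\begin{main}
Let $\mu\ge0$, and let $K:[0,\infty)\to[2,\infty)$ be nondecreasing. Consider \eqref{eq} with $f\in C^1(\R)$, $f'<0$ and $f(0)=0$.
\begin{itemize}
\item[(i)] If \eqref{div} holds and $f$ satisfies \eqref{growth}, then $\D$ is open and dense in $X$. Moreover, for every $\phi\in X$, we have $\phi+\pi\in\D$ for Lebesgue almost every affine function $\pi$. In particular, $\D$ is prevalent in the sense of \cite{HSY}.
\item[(ii)] If \eqref{div} fails, then there is an odd $f\in C^\infty(\R)$, satisfying \eqref{growth} on both sides, for which $\D$ is not dense.
\item[(iii)] If $f$ is bounded from above or from below, then for every $k\ge1$ there is a $C^1$ map $\Gamma_k:Q_k\to P_k$ such that
$$\Rap_k=\{q+\Gamma_k(q):q\in Q_k\}.$$
Thus $\Rap_k$ is a closed $C^1$ submanifold of codimension $2k$. Its tangent space at $\phi$ is $E_\phi$.
\end{itemize}
\end{main}

Taking $K(s)=C\log^p(s+e)$ with $C\ge2$ gives the first corollary below. The second follows from (iii) with $k=1$, since $\psi\mapsto\psi+\Gamma_1(\psi-\Pi_1\psi)$ is a $C^1$ diffeomorphism of $X$ that carries $Q_1$ onto $\Rap_1$.

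\begin{cor}
Let $\mu\ge0$ and $p\ge0$. The set $\D$ is open and dense for every $f$ with $f(s)=O(|s|\log^p|s|)$ as $s\to+\infty$ or as $s\to-\infty$ if and only if $p\le3$.
\end{cor}

\begin{cor}
Let $f$ be bounded from above or from below. For every $\phi\in X$ there is exactly one affine function $\pi$ such that $x^{\phi+\pi}$ is rapidly oscillating. The set $\D$ is $C^1$-diffeomorphic to $(\R^2\setminus\{0\})\times Q_1$, so it is connected and has the homotopy type of a circle.
\end{cor}

\begin{proof}[Proof of the Main Theorem]
(i) Openness was noted after Definition \ref{SO}. Fix $\phi\in X$. With $J_n$ and $w_n$ from Lemmas \ref{KR} and \ref{weights}, put
$$\bar J_m(a)=\frac{\sum_{n=5}^mw_nJ_n(a)}{\sum_{n=5}^mw_n}.$$
Then $\int\bar J_m\,da\le3$. By Fatou's lemma, $\liminf_m\bar J_m(a)<\infty$ for almost every $a$.

On the other hand, let $x^a$ be rapidly oscillating, with only simple zeros in $(4,\infty)$. Since $\sum w_n=\infty$, Lemma \ref{weights} gives $\liminf_m\bar J_m(a)\ge M$ for every $M$. So such $a$ form a null set. By Lemma \ref{KR}, $x^a$ is therefore eventually slowly oscillating for almost every $a$. In particular, $\phi$ lies in the closure of $\D$.

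(ii) This is Proposition \ref{counter}.

(iii) Let $q\in Q_k$. By Lemma \ref{diff}, the set $q+P_k$ contains at most one point of $\Rap_k$. We show that it contains one.

Choose $B>\norm q$, take $T$ from Lemma \ref{proper}, and let $t\ge T$. Consider the following two families of maps from $P_k$ to itself:
$$\pi\mapsto\Pi_kF_{st}(\pi),\qquad\pi\mapsto\Pi_kF_t(sq+\pi)\qquad(0\le s\le1).$$
Together they form a homotopy from the identity to $\pi\mapsto\Pi_kF_t(q+\pi)$. By Lemma \ref{V}(i), Lemma \ref{proper} and \eqref{compl}, none of these maps vanishes on the sphere $\norm\pi=T$. By Brouwer degree, there is $\pi_t$ with $\norm{\pi_t}<T$ and $F_t(q+\pi_t)\in Q_k$. In particular $V(F_t(q+\pi_t))\ge2k+1$. Let $\pi$ be a limit point of $\pi_t$ as $t\to\infty$. Then $q+\pi\in\Rap_k$ by Lemma \ref{basic}(ii), and we define $\Gamma_k(q)=\pi$.

The map $\Gamma_k$ is bounded on bounded sets, takes values in a finite-dimensional space, and has closed graph. Hence it is continuous. Put $\phi=q+\Gamma_k(q)$. As $q_1,q_2\to q$ in $Q_k$, Lemma \ref{tangent} gives
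$$\Gamma_k(q_1)-\Gamma_k(q_2)+\Pi_\phi(q_1-q_2)=o\big(\norm{q_1-q_2}+\norm{\Gamma_k(q_1)-\Gamma_k(q_2)}\big).$$
This first shows that $\Gamma_k$ is Lipschitz near $q$, and then that the right side is $o(\norm{q_1-q_2})$. So $\Gamma_k$ is strictly differentiable at $q$, with derivative $-\Pi_\phi|_{Q_k}$. The graph of this derivative is $E_\phi$. A map that is strictly differentiable at every point is $C^1$, and (iii) follows.
\end{proof}

\end{document}
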